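\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\fn}{\operatorname{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\abb}{\mathbb A}
\newcommand{\bbb}{\mathbb B}
\newcommand{\cbb}{\mathbb C}
\newcommand{\pcal}{\mathcal P}
\newcommand{\ucal}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost resolvability via a finitely additive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz, Shelah and Soukup proved that for each infinite cardinal
$\kappa$ the Cantor cube of weight $2^\kappa$ has a $\kappa$-dense
subspace of size $\kappa$ which is almost $2^\kappa$-resolvable and
yet not $\omega_1$-resolvable.

We give a short, self-contained proof without transfinite recursion.
The space is defined directly from a single ultrafilter. It fails to
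be $\omega_1$-resolvable because a finitely additive probability
measure is positive on all of its dense subsets.
\end{abstract}

\maketitle

Let $X$ be a space and $\lambda$ a cardinal. If some $\lambda$ dense
subsets of $X$ have pairwise empty intersections, then $X$ is {\em
$\lambda$-resolvable}. If the intersections are only required to be
nowhere dense, then $X$ is {\em almost $\lambda$-resolvable}. The
least size of a non-empty open subset of $X$ is its {\em dispersion
character} $\Delta(X)$, and the almost $\Delta(X)^+$-resolvable spaces
are Malykhin's {\em extraresolvable} spaces. A set is {\em
$\kappa$-dense} if it has at least $\kappa$ points in every non-empty
open set.

For $\lambda=\omega$ the two kinds of resolvability coincide.
Juh\'asz, Soukup and Szentmikl\'ossy asked in \cite{JSSz} what happens
at the next cardinal.

\begin{problem}\label{pr}
Must an extraresolvable Tychonov space of uncountable dispersion
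character be $\omega_1$-resolvable?
\end{problem}

Comfort and Hu \cite{CH1} found a counterexample assuming the failure
of CH. Then Juh\'asz, Shelah and Soukup settled the problem in ZFC
with the following result.

\begin{theorem}[\cite{JShS}]\label{tm}
Let $\kappa$ be an infinite cardinal. The Cantor cube of weight
$2^\kappa$ has a $\kappa$-dense subspace $X$ with
$|X|=\Delta(X)=\kappa$ that is almost $2^\kappa$-resolvable but not
$\omega_1$-resolvable. In particular, $X$ is $0$-dimensional, $T_2$
and extraresolvable.
\end{theorem}

Their proof rests on the existence theorem for $\mathcal D$-forced
spaces, \cite[Main Theorem 3.3]{JSSz}, which is established by a
recursion of length $2^\kappa$. That theorem describes all dense
subsets of an auxiliary space, and a $\Delta$-system argument shows
that this space is not $\omega_1$-resolvable. A second construction
then refines its topology. Later Comfort and Hu \cite{CH2} obtained
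extraresolvable, not maximally resolvable refinements of a wide class
of spaces by the method of $\mathcal{KID}$ expansions. To get
irresolvability, this method selects an ideal by a recursion of length
$2^\kappa$, transfers its maximality to the expanded topology, and
computes the Souslin number of that topology.

The purpose of this note is to prove Theorem \ref{tm} without either
method. The point is that no description of the dense sets is needed.
It is enough to have a finitely additive probability measure, defined
on all subsets of $X$, whose null sets are not dense. We fix the
measure before the topology, and then a single formula makes nowhere
dense both the null sets and the intersections required for almost
resolvability.

Three of our ingredients are borrowed. The independent family in Lemma
\ref{lm} is Hausdorff's \cite{Ha}. Replacing an independent set $B$ by
$(B\setminus N)\cup\{x\}$ in order to make $N$ closed discrete is a
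device from Hu's expansions (see \cite{Hu} and \cite[Section 2]{CH2})
and from \cite{JSSz}. Taking further independent sets as the almost
disjoint dense sets, and avoiding their intersections by the choice of
indices made in Claim \ref{cl:main}, comes from \cite{JShS}. Measures
defined by ultrafilter limits are classical, and independence with
respect to a density is also a known notion, see e.g.\ \cite{KL}. Our
contribution is to use such a measure in place of the recursions
described above.

We need a little notation. As usual, $\fn(I,2)$ is the set of finite
partial functions from $I$ to $2=\{0,1\}$. For a subset $A$ of a given
set $S$ we put $A^1=A$ and $A^0=S\setminus A$. If
$\abb=\langle A_i:i\in I\rangle$ is a family of subsets of $S$ and
$\eps\in\fn(I,2)$, then
\[
\abb[\eps]=\bigcap\{A_i^{\eps(i)}:i\in\dom\eps\},
\]
with $\abb[\emptyset]=S$.

\begin{lemma}\label{lm}
For every infinite cardinal $\kappa$ there are a set $S$ of size
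$\kappa$, a finitely additive probability measure $\mu$ defined on all
subsets of $S$, and a family
$\abb=\langle A_a:a\in\pcal(\kappa)\rangle$ of subsets of $S$ such that
\begin{enumerate}
\item $\mu(N)=0$ whenever $N\subseteq S$ and $|N|<\kappa$,
\item $\mu(\abb[\eps])=2^{-|\eps|}$ for all
$\eps\in\fn(\pcal(\kappa),2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[\kappa]^{<\omega}$ let $S_s$ be the set of all functions
from $\pcal(s)$ to $2$. These sets are finite, non-empty and pairwise
disjoint, so their union $S$ has size $\kappa$. The sets
$\{s\in[\kappa]^{<\omega}:\xi\in s\}$, for $\xi<\kappa$, have the
finite intersection property, so some ultrafilter $\ucal$ on
$[\kappa]^{<\omega}$ contains them all. For $a\subseteq\kappa$ and
$Y\subseteq S$ put
\[
A_a=\bigcup_s\{f\in S_s:f(a\cap s)=1\},\qquad
\mu(Y)=\lim_{s\to\ucal}\frac{|Y\cap S_s|}{|S_s|}.
\]
Ultrafilter limits of bounded real functions exist and are additive,
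hence $\mu$ is a finitely additive probability measure.

(1) There are fewer than $\kappa$ finite sets $s$ with
$N\cap S_s\ne\emptyset$, so some $\xi<\kappa$ lies in none of them.
Thus $N\cap S_s=\emptyset$ whenever $\xi\in s$, and $\mu(N)=0$.

(2) Take a finite $r\subseteq\kappa$ on which the members of
$\dom\eps$ have distinct traces. If $s\supseteq r$, then their traces
on $s$ are distinct too, so the condition $f\in\abb[\eps]$ prescribes
exactly $|\eps|$ values of $f\in S_s$. Hence
$|\abb[\eps]\cap S_s|/|S_s|=2^{-|\eps|}$ for all $s\supseteq r$, and
the set of these $s$ belongs to $\ucal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm}]
Take $S$, $\mu$ and $\abb$ from Lemma \ref{lm}. Since
$|\pcal(S)\times S|=2^\kappa$, we can split $\abb$ into two disjoint
subfamilies and list them without repetitions as
\[
\bbb=\langle B_t:t\in\pcal(S)\times S\rangle
\quad\text{and}\quad
\langle D_\alpha:\alpha<2^\kappa\rangle .
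\]
Call a set $N\subseteq S$ {\em small} if $\mu(N\setminus D_\beta)=0$
for at least two indices $\beta$. Every null set is small, and so is
every subset of $D_\alpha\cap D_\beta$ for $\alpha\ne\beta$.

Let $T$ be the set of all pairs $\langle N,x\rangle$ with $N$ small
and $x\in S$. For $t=\langle N,x\rangle\in T$ define
\[
C_t=(B_t\setminus N)\cup\{x\},
\]
and let $\cbb=\langle C_t:t\in T\rangle$. Our space $X$ is the set $S$
with the topology that has $\{\cbb[\eps]:\eps\in\fn(T,2)\}$ as a base.

\begin{claim}\label{cl:main}
If $\alpha<2^\kappa$ and $\eps\in\fn(T,2)$, then
$D_\alpha\cap\cbb[\eps]$ has positive measure, and hence size
$\kappa$.
\end{claim}

\begin{proof}[Proof of the Claim]
For each $t=\langle N,x\rangle\in\dom\eps$ use the smallness of $N$ to
choose $\beta(t)\ne\alpha$ with $\mu(N\setminus D_{\beta(t)})=0$, and
put
\[
E=D_\alpha\setminus\bigcup\{D_{\beta(t)}:t\in\dom\eps\}.
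\]
For each such $t$ the sets $B_t$ and $C_t$ agree outside $N\cup\{x\}$,
and $N\cup\{x\}$ meets $E$ in a null set. So $E\cap\cbb[\eps]$ and
$E\cap\bbb[\eps]$ differ by a null set. As no $\beta(t)$ equals
$\alpha$, the set $E\cap\bbb[\eps]$ has the form $\abb[\eta]$ with
$\eta\in\fn(\pcal(\kappa),2)$. By (2), therefore,
\[
\mu(D_\alpha\cap\cbb[\eps])\ge\mu(E\cap\cbb[\eps])
=\mu(E\cap\bbb[\eps])=2^{-|\eta|}>0 .
\]
The assertion about the size follows from (1).
\end{proof}

\begin{claim}\label{cl:cube}
$X$ is homeomorphic to a $\kappa$-dense subspace of the Cantor cube of
weight $2^\kappa$, and $|X|=\Delta(X)=\kappa$.
\end{claim}

\begin{proof}[Proof of the Claim]
The set $D_0\cap D_1$ has measure $1/4$, hence size $\kappa$, and all
its subsets are small. Thus $|T|=2^\kappa$. Define $e:X\to 2^T$ by
letting $e(x)(t)=1$ iff $x\in C_t$. If $x\ne y$, then $\{y\}$ is small
and $C_{\langle\{y\},x\rangle}$ contains $x$ but not $y$, so $e$ is
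one-to-one. The preimage of the basic open set
$\{p\in2^T:\eps\subseteq p\}$ is $\cbb[\eps]$, so $e$ is an embedding.
By Claim \ref{cl:main} each $\cbb[\eps]$ has size $\kappa$, which
gives the remaining assertions.
\end{proof}

\begin{claim}\label{cl:small}
Every small set is closed discrete and nowhere dense in $X$.
Consequently, $X$ is almost $2^\kappa$-resolvable.
\end{claim}

\begin{proof}[Proof of the Claim]
If $N$ is small and $x\in X$, then $C_{\langle N,x\rangle}$ is a
neighbourhood of $x$ that misses $N\setminus\{x\}$. So $N$ is closed
discrete. By Claim \ref{cl:cube} no point of $X$ is isolated, hence
$N$ is nowhere dense. Now the $2^\kappa$ sets $D_\alpha$ are dense by
Claim \ref{cl:main}, and their pairwise intersections are small.
\end{proof}

\begin{claim}
$X$ is not $\omega_1$-resolvable.
\end{claim}

\begin{proof}[Proof of the Claim]
Null sets are small, so by Claim \ref{cl:small} every dense set has
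positive measure. For each $n\ge1$ a disjoint family has at most $n$
members of measure at least $1/n$. Hence every disjoint family of
dense sets is countable.
\end{proof}

The last three claims together prove the theorem.
\end{proof}

The last argument shows slightly more: in any disjoint family of
subsets of $X$, all but countably many members are closed discrete. So
no non-empty subspace of $X$ is $\omega_1$-resolvable. On the other
hand, the sets $D_n\setminus\bigcup_{k<n}D_k$, for $n<\omega$, are
disjoint and dense, since each is a dense set minus a nowhere dense
one. For uncountable $\kappa$, then, $X$ is $\omega$-resolvable but
not $\Delta(X)$-resolvable. Thus we also get a short proof of the
result of \cite{JSSz} that the question of Ceder and Pearson \cite{CP}
has a Tychonov counterexample in ZFC.

\end{document}
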